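\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\Acal{{\mathcal A}}
\def\Lcal{{\mathcal L}}
\def\Ocal{{\mathcal O}}
\def\Alb{\mathrm{Alb}}
\def\Sym{\mathrm{Sym}}
\def\Tot{\mathrm{Tot}}
\def\Tr{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Periodic subvarieties of post-critically finite maps]{Periodic subvarieties of post-critically finite endomorphisms of $\PP^N$ have completely decomposable Albanese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{37F80, 14K02, 14E20}

\begin{abstract}
Let $\varphi:\PP^N\to\PP^N$ be a post-critically finite morphism over $\CC$.  We prove that the Albanese variety of every periodic subvariety of $\varphi$ is isogenous to a product of elliptic curves, and that every product of elliptic curves occurs for some $\varphi$.  The main step is to show that a periodic subvariety of positive dimension always contains a periodic subvariety of codimension one.  There are two applications.  The first is a negative answer to a question of Le, who asked whether every post-critically finite polarized dynamical system comes from one on a projective space by restrictions and finite quotients; Le's test case, the Kummer surface of a simple abelian surface, does not.  The second describes the base of the maximal rationally connected fibration of a periodic subvariety.
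\end{abstract}

\maketitle


\section{Introduction}

Let $\varphi:\PP^N\to\PP^N$ be a morphism over $\CC$ with $\varphi^*\Ocal(1)\simeq\Ocal(d)$ and $d\geq2$, and let $C_\varphi$ be its critical hypersurface.  The morphism $\varphi$ is called {\em post-critically finite}, or PCF, if $\bigcup_{n\geq1}\varphi^n(C_\varphi)$ is again a hypersurface.  A subvariety $Y$ of $\PP^N$ is {\em periodic} if $\varphi^n(Y)=Y$ for some $n\geq1$, and {\em preperiodic} if one of its forward images is periodic.

If $\varphi$ is not required to be PCF, then every polarized dynamical system can be found on a periodic subvariety.  Indeed, Fakhruddin \cite{Fakhruddin} showed that a polarized endomorphism of a projective variety $X$ extends to $\PP^N$ for a suitable embedding $X\hookrightarrow\PP^N$.  In particular, every abelian variety is invariant under some endomorphism of a projective space.

In the PCF case, the work on periodic subvarieties has concentrated on showing that they inherit post-critical finiteness.  This was done by Jonsson \cite{Jonsson} in the plane, by Astorg \cite{Astorg} under a smoothness hypothesis, and recently in general by Sun-Zhao \cite{SunZhao} and, for chains of periodic divisors, by Dupuy-Levy-Tucker-Wang \cite{DLTW}.  In the terminology of Le \cite{Le}, the return map $g$ on the normalization $X$ of a periodic subvariety has a {\em branch boundary}.  This is a proper closed subset $B\subset X$, containing the singular locus, such that $g(B)\subseteq B$ and all iterates of $g$ are \'etale over $X\setminus B$.

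Le asked for a converse, which would be a PCF version of Fakhruddin's theorem (\cite{Le}, Question 10.2).  Does every polarized endomorphism with a branch boundary arise from a PCF endomorphism of some $\PP^N$, by repeatedly passing to normalizations of invariant subvarieties and to quotients by finite groups?  The test case proposed in \cite{Le} is the doubling map on the Kummer surface of a simple abelian surface.

We will show that the answer is no, and we will determine exactly which abelian varieties are carried by periodic subvarieties of PCF maps.  Given a projective variety $Y$, write $\Alb(Y)$ for the Albanese variety of a desingularization of $Y$.  An abelian variety is {\em completely decomposable} if it is isogenous to a (possibly empty) product of elliptic curves.

\begin{thm}\label{MainTheorem}
Let $A$ be a complex abelian variety.  There exist a PCF morphism $\varphi:\PP^N\to\PP^N$ and a periodic subvariety $Y$ of $\varphi$ with $\Alb(Y)$ isogenous to $A$ if and only if $A$ is completely decomposable.
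\end{thm}

No hypothesis is made on the singularities of $Y$, and $Y$ may lie in the critical set.  The ``if'' direction comes from joins of Latt\`es maps, and we dispose of it in $\S$~\ref{IfSect}.  The nearest precedent we know for the ``only if'' direction is the theorem that an abelian variety with a Galois quotient isomorphic to $\PP^N$ is isogenous to a power of an elliptic curve; see Auffarth-Lucchini Arteche \cite{AuffarthLucchini}.  In that setting the reflections in the Galois group supply abelian subvarieties of codimension one.  Here there is no group, and the following result takes the place of the reflections.

\begin{thm}\label{DivisorTheorem}
Let $\varphi:\PP^N\to\PP^N$ be a PCF morphism, and let $Y$ be a periodic subvariety of positive dimension.  Then there is a nonempty finite union $\Delta$ of preperiodic subvarieties of codimension one in $Y$ such that $Y\setminus\Delta$ is affine.  Moreover, at least one component of $\Delta$ is periodic.
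\end{thm}

The results of \cite{SunZhao} and \cite{DLTW} bound the branching of the return map on $Y$ from above.  That branching cannot by itself produce a divisor, since on a Kummer surface it is confined to sixteen points.  Our proof of Theorem~\ref{DivisorTheorem} instead counts all preimages in $\PP^N$ of a point of $Y$, including those outside $Y$.  We show that the locus in $Y$ where this count is maximal is affine, by covering it with a variety of idempotents in the algebra $\varphi^n_*\Ocal$.  Since $Y$ is complete, the count must drop along a divisor.  This step belongs to the circle of ideas of Gaffney-Lazarsfeld \cite{GaffneyLazarsfeld}, who proved that the sheets of a branched covering of $\PP^N$ must come together, and of Lazarsfeld \cite{Lazarsfeld}, who exploited the negativity of the direct image of the structure sheaf.  The PCF hypothesis then guarantees that only finitely many divisors appear as $n$ varies.  We carry this out in $\S$~\ref{DivisorSect}, and in $\S$~\ref{MainSect} we deduce Theorem~\ref{MainTheorem} by descending through periodic divisors.

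The two applications are in $\S$~\ref{ApplicationsSect}.  The first answers Le's question, with counterexamples in every dimension greater than one; they include the proposed Kummer surfaces and also a rational surface.  The second shows that a periodic subvariety of a PCF map is birationally fibered in rationally connected varieties over a finite image of a completely decomposable abelian variety.

We do not obtain a complete list of the systems which arise by Le's operations.  For instance, the Kummer surface of $E\times E$ does arise for every elliptic curve $E$, but we do not know whether the Kummer surface of a product of two non-isogenous elliptic curves does.


\section{Preliminaries}\label{PrelimSect}

\subsection{Review of polarized dynamical systems}\label{PolSect}

We work over $\CC$.  Varieties are reduced and irreducible, subvarieties are closed, and a {\em prime divisor} is a subvariety of codimension one.  An endomorphism $g$ of a projective variety $X$ is {\em polarized} if $g^*\Lcal\simeq\Lcal^{\otimes q}$ for some ample $\Lcal$ and some $q\geq2$.  Such a map is finite and surjective.  Periodic and preperiodic subvarieties are defined as in the introduction, and they do not change when $g$ is replaced by an iterate.

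If $\varphi$ is an endomorphism of $\PP^N$, then the set of critical values of $\varphi^n$ is the hypersurface $\bigcup_{k=1}^n\varphi^k(C_\varphi)$.  Hence $\varphi$ is PCF if and only if a single hypersurface contains the critical values of all of its iterates.  In particular, an iterate of a PCF map is PCF.

\begin{lem}\label{LiftLemma}
Let $g$ and $g'$ be finite endomorphisms of projective varieties $X$ and $X'$, and let $\pi:X'\to X$ be a surjective morphism with $\pi\circ g'=g\circ\pi$.  Then every periodic subvariety of $X$ is the image of a periodic subvariety of $X'$.
\end{lem}

\begin{proof}
Suppose that $g^k(Z)=Z$.  Among the subvarieties of $X'$ with image $Z$, consider those of the largest dimension.  They are irreducible components of $\pi^{-1}(Z)$, so they form a nonempty finite set.  Since $(g')^k$ preserves dimensions, it maps this set to itself, and therefore some member is periodic.
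\end{proof}

We will use the following two results of Meng-Zhang.

\begin{prop}\label{MZProp}
Let $g$ be a polarized endomorphism of a projective variety $X$.
\begin{quote}
{\bf (a)}  The Albanese map $X\dashrightarrow\Alb(X)$ is dominant, and $g$ descends along it to a polarized endomorphism of $\Alb(X)$. \\
{\bf (b)}  Suppose that $X$ is normal.  There is a maximal rationally connected fibration $X\dashrightarrow Z$, equal to the identity if $X$ is not uniruled, along which $g$ descends to a polarized endomorphism $g_Z$ of $Z$.  There are also an abelian variety $T$ and a finite surjective morphism $T\to Z$, \'etale in codimension one, along which $g_Z$ lifts to a polarized endomorphism $g_T$ of $T$.
\end{quote}
\end{prop}

\begin{proof}
These are Cor. 1.4 and Prop. 1.6 of \cite{MengZhang}.
\end{proof}

\subsection{Expanding isogenies}\label{ExpandSect}

Let $A$ be an abelian variety.  We call an isogeny $\alpha:A\to A$ {\em expanding} if every eigenvalue of its differential $d\alpha$ has absolute value greater than one.  This property passes to iterates, and to the quotient by an invariant abelian subvariety.  If $\alpha$ is expanding, then $\alpha^k-\alpha^j$ is an isogeny whenever $k>j\geq0$.

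A polarized endomorphism of the variety $A$ has the form $a\mapsto\alpha(a)+b$, where $d\alpha$ multiplies a positive definite Hermitian form by $q\geq2$.  Thus $\alpha$ is expanding, and the map has a fixed point because $\alpha-1$ is surjective.  After a change of origin, every polarized endomorphism of $A$ is therefore an expanding isogeny.

The first of the next two lemmas is well known; see Krieger-Reschke \cite{KriegerReschke} for a general study of invariant subvarieties of abelian varieties.  The second is a variant of the equidimensionality statement in \cite{MengZhang}, Prop. 1.6.  We include short proofs of both.

\begin{lem}\label{TranslateLemma}
Every periodic subvariety $Z$ of an expanding isogeny $\alpha:A\to A$ is a translate of an abelian subvariety.  In particular, if $\alpha$ has a periodic prime divisor, then $A$ has an elliptic curve as a quotient.
\end{lem}

\begin{proof}
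We may assume that $\alpha(Z)=Z$.  Let $B$ be the identity component of the stabilizer of $Z$.  For $b\in B$ we have $\alpha(b)+Z=\alpha(b+Z)=Z$, so $\alpha(B)\subseteq B$.  After dividing by $B$ we may suppose that $Z$ has finite stabilizer, and we must show that $Z$ is a point.  If it is not, then it is of general type by Ueno's theorem (\cite{Ueno}, Thm. 10.9), and so it has only finitely many surjective endomorphisms by Kobayashi-Ochiai \cite{KobayashiOchiai}.  Hence $\alpha^k=\alpha^j$ on $Z$ for some $k>j$.  This places $Z$ in the finite group $\ker(\alpha^k-\alpha^j)$, a contradiction.
\end{proof}

\begin{lem}\label{EquidimLemma}
Let $\gamma$ be a finite endomorphism of a projective variety $\Gamma$, let $\alpha:A\to A$ be an expanding isogeny, and let $p:\Gamma\to A$ be a surjective morphism with $p\circ\gamma=\alpha\circ p$.  Then every fiber of $p$ has dimension $\dim\Gamma-\dim A$.
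\end{lem}

\begin{proof}
We may replace $\Gamma$ by its normalization.  Let $\Sigma$ be the proper closed subset of $A$ over which the fibers of $p$ have dimension greater than $\dim\Gamma-\dim A$, and let $c$ be the number of connected components of $p^{-1}(0)$.  For $n\geq1$ put
\begin{equation*}
\Gamma_n=\{(x,a)\in\Gamma\times A\mid p(x)=\alpha^n(a)\},
\end{equation*}
and let $p_n:\Gamma_n\to A$ be the second projection.  The fiber $p_n^{-1}(a)$ is isomorphic to $p^{-1}(\alpha^n(a))$.

The first projection $\Gamma_n\to\Gamma$ is an \'etale torsor under $K_n=\ker\alpha^n$.  Hence $\Gamma_n$ is normal, its irreducible components are disjoint, and $K_n$ permutes them transitively.  The morphism $x\mapsto(\gamma^n(x),p(x))$ is finite, so it maps $\Gamma$ onto one of these components, and its composite with $p_n$ is $p$.  Consequently every component of $\Gamma_n$ surjects onto $A$, and its fibers have excess dimension exactly over a translate of $\Sigma$.  Each component meets $p_n^{-1}(0)\simeq p^{-1}(0)$, so there are at most $c$ components.  We conclude that $\alpha^{-n}(\Sigma)$ is a union of at most $c$ translates of $\Sigma$.

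Suppose that $\Sigma$ is nonempty, so that $\alpha^{-n}(\Sigma)$ contains a coset of $K_n$.  Fix a flat metric on $A$.  Since $(d\alpha)^{-n}\to0$, every point of $A$ lies within a distance $\epsilon_n$ of this coset, where $\epsilon_n\to0$.  Thus $A$ is covered by $c$ translates of the $\epsilon_n$-neighborhood of $\Sigma$.  This is impossible for large $n$, because the volume of that neighborhood tends to zero.
\end{proof}

\subsection{The ``if'' direction of Theorem~\ref{MainTheorem}}\label{IfSect}

We first recall a standard family of Latt\`es maps; for the case of the plane see Dabija-Jonsson \cite{DabijaJonsson}, $\S$~4.  Let $E$ be an elliptic curve with origin $O$, let $n\geq2$, and let $A_n\subset E^n$ be the kernel of the sum map.  Sending $(x_1,\dots,x_n)$ to the divisor $\sum(x_i)$ defines a morphism
\begin{equation*}
\sigma:A_n\to|n(O)|\simeq\PP^{n-1},
\end{equation*}
which is the quotient by the symmetric group.  The doubling map of $A_n$ descends to an endomorphism $f_{E,n}$ of $\PP^{n-1}$ of topological degree $4^{n-1}$, which is therefore given by forms of degree four.  The identity $f_{E,n}^k\circ\sigma=\sigma\circ[2^k]$ shows that every critical value of $f_{E,n}^k$ is a critical value of $\sigma$.  Hence $f_{E,n}$ is PCF.  When $n=3$, the injective morphism $x\mapsto2(x)+(-2x)$ maps $E$ birationally onto a plane curve $C_E$ which is invariant under $f_{E,3}$.

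Now let $E_1,\dots,E_r$ be elliptic curves.  We may assume that $r\geq1$, since a fixed point accounts for the empty product.  Choose homogeneous lifts $\Phi_i:\CC^3\to\CC^3$ of the maps $f_{E_i,3}$.  The map $\Phi=\Phi_1\times\dots\times\Phi_r$ of $\CC^{3r}$ is homogeneous of degree four and vanishes only at the origin, so it defines an endomorphism $\varphi$ of $\PP^{3r-1}$.  The Jacobian determinant of $\Phi$ is the product of those of the $\Phi_i$.  Thus every critical value $(z_1,\dots,z_r)$ of an iterate of $\varphi$ has some $z_i$ in the cone over the post-critical curve of $f_{E_i,3}$, and $\varphi$ is PCF.

The product of the cones over the curves $C_{E_i}$ is the cone over an invariant subvariety $Y$ of $\PP^{3r-1}$.  This variety is birational to $E_1\times\dots\times E_r\times\PP^{r-1}$, and so $\Alb(Y)\simeq E_1\times\dots\times E_r$.


\section{The Proof of Theorem~\ref{DivisorTheorem}}\label{DivisorSect}

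\subsection{Counting preimages}\label{CountSect}

Let $\psi:\PP^N\to\PP^N$ be a morphism with $\psi^*\Ocal(1)\simeq\Ocal(q)$ and $q\geq2$.  It is finite and flat, so $\Acal=\psi_*\Ocal$ is a locally free sheaf of algebras.  The fiber $\Acal(z)$ at a point $z$ is the coordinate ring of the finite scheme $\psi^{-1}(z)$.  Let $\nu_\psi(z)$ be the number of points of $\psi^{-1}(z)$, counted without multiplicity.  This is the rank of the trace form on $\Acal(z)$, so $\nu_\psi$ is lower semicontinuous in the Zariski topology.  Given a subvariety $Y$ of $\PP^N$, define
\begin{equation*}
m_\psi(Y)=\max_{z\in Y}\nu_\psi(z), \qquad U_\psi(Y)=\{z\in Y\mid\nu_\psi(z)=m_\psi(Y)\}.
\end{equation*}
The set $U_\psi(Y)$ is nonempty and Zariski-open in $Y$.

\begin{lem}\label{CountLemma}
Let $\psi$ and $Y$ be as above.
\begin{quote}
{\bf (a)}  Let $z\in\PP^N$, with distinct preimages $y_1,\dots,y_\nu$.  There is a classical open neighborhood $B$ of $z$ such that $\psi^{-1}(B)$ is a disjoint union of open sets $B_1,\dots,B_\nu$ with $y_i\in B_i$ and $\psi(B_i)=B$. \\
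{\bf (b)}  If moreover $z\in U_\psi(Y)$, then every point of $Y\cap B$ has exactly one preimage in each $B_i$. \\
{\bf (c)}  If $q^{\dim Y}>\deg Y$, then $m_\psi(Y)\geq2$.
\end{quote}
\end{lem}

\begin{proof}
{\bf (a)}  In the classical topology $\psi$ is both open and closed.  Choose disjoint open neighborhoods $V_i$ of the points $y_i$, and set
\begin{equation*}
B=\Big(\bigcap_i\psi(V_i)\Big)\setminus\psi\Big(\PP^N\setminus\bigcup_iV_i\Big), \qquad B_i=V_i\cap\psi^{-1}(B).
\end{equation*}

{\bf (b)}  Such a point has at least one preimage in each $B_i$, and at most $m_\psi(Y)=\nu$ preimages in all.

{\bf (c)}  Let $Y'$ be a component of $\psi^{-1}(Y)$ which maps onto $Y$.  If $m_\psi(Y)=1$, then $Y'\to Y$ is bijective and hence birational.  The projection formula then gives $\deg Y=q^{\dim Y}\deg Y'\geq q^{\dim Y}$.
\end{proof}

\subsection{The variety of idempotents}\label{IdemSect}

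Let $\Tot(\Acal)$ be the total space of the vector bundle $\Acal$; its points are the pairs $(z,e)$ with $z\in\PP^N$ and $e\in\Acal(z)$.  Define
\begin{equation*}
I=\{(z,e)\in\Tot(\Acal)\mid e^2=e,\ e\neq0,\ e\neq1\}.
\end{equation*}
The idempotents of $\Acal(z)$ are the characteristic functions of the subsets of $\psi^{-1}(z)$.  Thus $I$ parametrizes the nonempty proper subsets of the fibers of $\psi$.

\begin{lem}\label{IdemLemma}
The set $I$ is Zariski-closed in $\Tot(\Acal)$, and with its reduced structure it is affine.
\end{lem}

\begin{proof}
Let $M+1$ be the rank of $\Acal$.  The trace of an idempotent $e$ is the rank of multiplication by $e$.  It equals $0$ only for $e=0$, and $M+1$ only for $e=1$.  Hence $I$ is the closed set defined by the equations $e^2=e$ and $\prod_{j=1}^M(\Tr(e)-j)=0$.

Let $\Psi_0,\dots,\Psi_N$ be forms of degree $q$ in $R=\CC[x_0,\dots,x_N]$ which define $\psi$.  They have no common zero in $\PP^N$, so they form a regular sequence, and $R$ is a finite graded free module over $S=\CC[\Psi_0,\dots,\Psi_N]$.  The $S$-module $\bigoplus_{k\geq0}R_{kq}$ is a graded direct summand of $R$, so it is also graded free, and the sheaf associated to it is $\Acal$.  Its part of degree zero is $\CC\cdot1$.  A homogeneous basis therefore gives an isomorphism
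\begin{equation*}
\Acal\simeq\Ocal\cdot1\oplus\Ocal(-a_1)\oplus\dots\oplus\Ocal(-a_M), \qquad a_i\geq1.
\end{equation*}

The total space of $\Ocal(-a)$ is the closed subset of $\PP^N\times\Sym^a(\CC^{N+1})$ consisting of the pairs $(z,w)$ such that $w$ lies in the $a$-th power of the line $z$.  If $a\geq1$ and $w\neq0$, then $w$ determines $z$.  Putting $W=\bigoplus_i\Sym^{a_i}(\CC^{N+1})$, we obtain a closed embedding of $\Tot(\Acal)$ in $\PP^N\times\CC\times W$.  The projection
\begin{equation*}
\rho:\Tot(\Acal)\to\CC\times W
\end{equation*}
is proper, and it is injective on the set of pairs $(z,e)$ for which $e$ is not a scalar.  The only scalar idempotents are $0$ and $1$.  Hence the restriction of $\rho$ to $I$ is proper and injective, and so it is finite.  Being finite over an affine space, $I$ is affine.
\end{proof}

\begin{prop}\label{AffineProp}
If $m_\psi(Y)\geq2$, then $U_\psi(Y)$ is affine.
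\end{prop}

\begin{proof}
Write $m=m_\psi(Y)$ and $U=U_\psi(Y)$.  Let $\tilde U\subseteq I^m$ be the set of $m$-tuples $((z,e_1),\dots,(z,e_m))$ lying over a common point $z\in Y$ and satisfying
\begin{equation*}
e_1+\dots+e_m=1, \qquad e_ie_j=0\quad(i\neq j).
\end{equation*}
This is a closed subset of $I^m$, so it is affine by Lemma~\ref{IdemLemma}.  Because $m\geq2$, its points over $z$ are exactly the ordered partitions of $\psi^{-1}(z)$ into $m$ nonempty parts.  There are $m!$ of these if $z\in U$, and there are none otherwise.  We thus have a surjective morphism $\tilde U\to U$ with finite fibers.

Given $z\in U$, choose $B$ and $B_1,\dots,B_m$ as in Lemma~\ref{CountLemma}.  The characteristic function of each $B_i$ is holomorphic on $\psi^{-1}(B)$, so it is a holomorphic section of $\Acal$ over $B$.  By Lemma~\ref{CountLemma} {\bf (b)}, the part of $\tilde U$ over $Y\cap B$ is the disjoint union of the graphs of the $m!$ orderings of these sections.  Therefore $\tilde U\to U$ is proper in the classical topology.  It is then a proper morphism (\cite{SGA1}, Exp. XII, Prop. 3.2), and hence a finite one.  By Chevalley's theorem (\cite{EGA}, II, 6.7.1), a variety which is the image of an affine scheme under a finite surjective morphism is affine.
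\end{proof}

\subsection{Uniformity over the iterates}\label{UniformSect}

The PCF hypothesis enters only through the next lemma.  Closely related uniformity statements underlie the existence of branch boundaries on invariant subvarieties; see \cite{SunZhao}, Lemma 2.3.2, and the alternative proof in \cite{Le}.

\begin{lem}\label{UniformLemma}
Let $\varphi:\PP^N\to\PP^N$ be a PCF morphism, and let $Y$ be a subvariety of $\PP^N$.  There is a nonempty Zariski-open subset of $Y$ which is contained in $U_{\varphi^k}(Y)$ for every $k\geq1$.
\end{lem}

\begin{proof}
Let $P$ be the post-critical hypersurface.  Choose an algebraic Whitney stratification of $\PP^N$, with connected strata, in which $P$ is a union of strata.  By the Thom-Mather theorem (\cite{GM}, Part I, Ch. 1), each point of a stratum $S$ has an open neighborhood $\Omega$ with a homeomorphism
\begin{equation*}
h:D\times L\to\Omega,
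\end{equation*}
where $D$ is an open ball and $L$ is an open cone with vertex $o$, such that $h^{-1}(S)=D\times\{o\}$ and $h^{-1}(P)=D\times L_0$ for some closed subset $L_0\subset L$.

Let $\psi=\varphi^k$.  We claim that $\nu_\psi$ is constant on $S$.  First observe that if $V$ is a connected open neighborhood of a point $z$, contained in the set $B$ of Lemma~\ref{CountLemma} {\bf (a)}, then
\begin{equation}\label{ComponentCount}
\nu_\psi(z)=\#\,\pi_0\big(\psi^{-1}(V\setminus P)\big).
\end{equation}
Indeed, every component of $\psi^{-1}(V)$ maps onto $V$, because $\psi$ is open and closed, and it lies in a single $B_i$.  So it contains exactly one preimage of $z$.  Removing the hypersurface $\psi^{-1}(P)$ from a connected complex manifold leaves it connected, and (\ref{ComponentCount}) follows.

Now take two points $z_j=h(s_j,o)$ of $S\cap\Omega$, for $j=1,2$.  Choose small balls $D_j\subset D$ about $s_j$ and a small connected open neighborhood $L'$ of $o$, so that (\ref{ComponentCount}) applies to $z_j$ and $V_j=h(D_j\times L')$.  Both inclusions
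\begin{equation*}
V_j\setminus P\hookrightarrow h\big(D\times(L'\setminus L_0)\big)
\end{equation*}
are homotopy equivalences, and $\psi$ is an unramified covering over the set on the right.  The two sets $\psi^{-1}(V_j\setminus P)$ therefore have the same number of components, and $\nu_\psi(z_1)=\nu_\psi(z_2)$.  Since $S$ is connected, the claim is proved.

Finally, let $S$ be the stratum containing the generic point of $Y$.  Then $Y\cap S$ is nonempty and Zariski-open in $Y$, so it meets $U_{\varphi^k}(Y)$.  By the claim it is contained in $U_{\varphi^k}(Y)$, for every $k$.
\end{proof}

\subsection{The proof of Theorem~\ref{DivisorTheorem}}

After replacing $\varphi$ with an iterate, we may assume that $\varphi(Y)=Y$.  Put $U_k=U_{\varphi^k}(Y)$ and $\Delta_k=Y\setminus U_k$, and choose $k_0$ with $d^{k_0}>\deg Y$.  For $k\geq k_0$, the set $U_k$ is affine by Lemma~\ref{CountLemma} {\bf (c)} and Proposition~\ref{AffineProp}.  Since $Y$ is complete and of positive dimension, $\Delta_k$ is nonempty.  As the complement of a dense affine open set, it has pure codimension one in $Y$ (\cite{EGA}, IV, 21.12.7).

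By Lemma~\ref{UniformLemma}, all of the sets $\Delta_k$ lie in one proper closed subset of $Y$, and such a subset contains only finitely many prime divisors.  Hence
\begin{equation*}
\Delta=\bigcup_{k\geq k_0}\Delta_k
\end{equation*}
is a nonempty finite union of prime divisors.  Its complement is the intersection of finitely many of the affine open sets $U_k$, so it is affine.

It remains to prove that
\begin{equation}\label{Invariance}
\varphi(\Delta_k)\subseteq\Delta_{k+1}.
\end{equation}
Once this is known, the finite map $\varphi$ sends each component of $\Delta$ onto a component of $\Delta$.  All of the components are then preperiodic, and at least one of them is periodic.

To prove (\ref{Invariance}), let $z\in Y$ be a point with $\varphi(z)\in U_{k+1}$; we must show that $z\in U_k$.  Apply Lemma~\ref{CountLemma} to the map $\varphi^{k+1}$ at the point $\varphi(z)$, obtaining open sets $B$ and $B_i$.  The set $\varphi^{-k}(z)$ is part of the fiber $\varphi^{-(k+1)}(\varphi(z))$, so it is contained in the union $V$ of exactly $\nu_{\varphi^k}(z)$ of the sets $B_i$.  If $z'\in Y$ is close enough to $z$, then $\varphi(z')\in Y\cap B$, and also $\varphi^{-k}(z')\subset V$ because $\varphi^k$ is a closed map.  By Lemma~\ref{CountLemma} {\bf (b)}, each $B_i$ contains only one point of $\varphi^{-(k+1)}(\varphi(z'))$, and hence at most one point of $\varphi^{-k}(z')$.  It follows that
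\begin{equation*}
\nu_{\varphi^k}(z')\leq\nu_{\varphi^k}(z).
\end{equation*}
Since $U_k$ is dense in $Y$ for the classical topology, we may take $z'\in U_k$.  Then $\nu_{\varphi^k}(z)$ is maximal, which means that $z\in U_k$.  This proves (\ref{Invariance}), and with it the theorem. \qed


\section{The Proof of Theorem~\ref{MainTheorem}}\label{MainSect}

We will prove the ``only if'' direction in a stronger form, in which the map from the periodic subvariety to the abelian variety is allowed to be finitely multivalued.

\begin{thm}\label{StrongTheorem}
Let $\varphi:\PP^N\to\PP^N$ be a PCF morphism, and let $\alpha$ be a polarized endomorphism of an abelian variety $A$.  Suppose that $\varphi\times\alpha$ has a periodic subvariety $\Gamma\subseteq\PP^N\times A$ which surjects onto $A$ and is generically finite over its image in $\PP^N$.  Then $A$ is completely decomposable.
\end{thm}

\begin{proof}
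By $\S$~\ref{ExpandSect} we may assume that $\alpha$ is an expanding isogeny.  Let $A_0$ be the sum of all one-dimensional abelian subvarieties of $A$.  Then $\alpha(A_0)\subseteq A_0$, so $\alpha$ induces an expanding isogeny $\bar\alpha$ of $\bar A=A/A_0$.  By Poincar\'e's reducibility theorem, $\bar A$ is isogenous to the product of those simple factors of $A$ which have dimension at least two.  In particular, no quotient of $\bar A$ is an elliptic curve.  We must show that $\bar A=0$, so suppose that $\dim\bar A>0$.

Let $p:\PP^N\times A\to\bar A$ be the projection.  Call a subvariety of $\PP^N\times A$ {\em admissible} if it is periodic under $\varphi\times\alpha$, is mapped onto $\bar A$ by $p$, and is generically finite over its image in $\PP^N$.  Admissible subvarieties exist by hypothesis, and we now let $\Gamma$ be one of the smallest possible dimension.  Replacing $\varphi$ and $\alpha$ by their $k$-th iterates for a suitable $k$, we may assume that $\Gamma$ is invariant.

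The image $Y$ of $\Gamma$ in $\PP^N$ is invariant under $\varphi$, and
\begin{equation*}
\dim Y=\dim\Gamma\geq\dim\bar A>0.
\end{equation*}
By Theorem~\ref{DivisorTheorem}, $Y$ contains a periodic prime divisor $Y'$.  By Lemma~\ref{LiftLemma}, there is a periodic subvariety $\Gamma'$ of $\Gamma$ with image $Y'$.  We have $\dim Y'\leq\dim\Gamma'<\dim\Gamma$, so $\Gamma'$ is a prime divisor of $\Gamma$ and is generically finite over $Y'$.

By Lemma~\ref{EquidimLemma}, all fibers of $p:\Gamma\to\bar A$ have dimension $\dim\Gamma-\dim\bar A$.  Therefore
\begin{equation*}
\dim p(\Gamma')\geq\dim\Gamma'-(\dim\Gamma-\dim\bar A)=\dim\bar A-1.
\end{equation*}
The subvariety $p(\Gamma')$ is periodic under $\bar\alpha$.  It cannot be a prime divisor, by Lemma~\ref{TranslateLemma}, because $\bar A$ has no elliptic quotient.  Hence $p(\Gamma')=\bar A$.  But then $\Gamma'$ is admissible, which contradicts the minimality of $\Gamma$.
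\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
The ``if'' direction was proved in $\S$~\ref{IfSect}.  Conversely, let $Y$ be a periodic subvariety of a PCF morphism $\varphi$.  Passing to an iterate, we may assume that $\varphi$ restricts to a polarized endomorphism of $Y$.  By Proposition~\ref{MZProp} {\bf (a)}, it descends along the dominant map $Y\dashrightarrow\Alb(Y)$ to a polarized endomorphism $\alpha$.  The closure of the graph of this map is invariant under $\varphi\times\alpha$, surjects onto $\Alb(Y)$, and is birational to $Y$.  By Theorem~\ref{StrongTheorem}, $\Alb(Y)$ is completely decomposable.
\end{proof}


\section{Two Applications}\label{ApplicationsSect}

\subsection{Post-critically finite systems which do not come from projective space}

Following \cite{Le}, we say that a polarized endomorphism {\em arises from projective space} if it is obtained from a PCF endomorphism of some $\PP^N$ by finitely many operations of the following two kinds, in any order:
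\begin{quote}
{\bf (i)}  restricting to an invariant subvariety and then normalizing; \\
{\bf (ii)}  taking the quotient by a finite group of automorphisms which commute with the map.
\end{quote}

\begin{cor}\label{LeCor}
Let $A$ be an abelian variety which is not completely decomposable, let $G$ be a finite group of automorphisms of $A$ fixing the origin, and let $m\geq2$.  The endomorphism $g$ of $A/G$ induced by $[m]$ is polarized and has a branch boundary, but no iterate of $g$ arises from projective space.  In particular, the doubling map on the Kummer surface of a simple abelian surface does not arise from projective space.
\end{cor}

\begin{proof}
Let $\sigma:A\to A/G$ be the quotient map.  The involution $[-1]$ descends to $A/G$, and we choose an ample invertible sheaf $\Lcal$ on $A/G$ which is isomorphic to its pullback under this involution.  Then $\sigma^*\Lcal$ is symmetric, so $\sigma^*(g^*\Lcal\otimes\Lcal^{\otimes-m^2})$ is trivial.  Taking norms shows that $g$ is polarized by $\Lcal^{\otimes|G|}$.

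Let $B$ be the image in $A/G$ of the set of points with nontrivial stabilizer.  It is a proper closed subset, $g(B)\subseteq B$, and $\sigma$ is \'etale over its complement.  Since $g^k\circ\sigma=\sigma\circ[m^k]$, it follows that $B$ is a branch boundary.

Say that a polarized endomorphism has {\em property} (D) if each of its periodic subvarieties of positive dimension contains a periodic prime divisor.  This property is unchanged by passing to an iterate.  Let $\pi:X'\to X$ be a finite morphism which commutes with polarized endomorphisms of $X'$ and $X$.  We claim:
\begin{quote}
{\bf (a)}  if $X$ has property (D), then so does $X'$; \\
{\bf (b)}  if $\pi$ is surjective and $X'$ has property (D), then so does $X$.
\end{quote}
For {\bf (a)}, let $Z'\subseteq X'$ be periodic of positive dimension.  Then $\pi(Z')$ is periodic of the same dimension, so it contains a periodic prime divisor.  This divisor lifts to a periodic prime divisor of $Z'$, by Lemma~\ref{LiftLemma} applied to the finite map $Z'\to\pi(Z')$ and a suitable iterate.  For {\bf (b)}, lift a periodic subvariety of $X$ to $X'$ by Lemma~\ref{LiftLemma}, choose a periodic prime divisor in the lift, and take its image.

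By Theorem~\ref{DivisorTheorem}, PCF endomorphisms of $\PP^N$ have property (D).  Operation {\bf (i)} preserves the property by {\bf (a)}, and operation {\bf (ii)} preserves it by {\bf (b)}.  If an iterate of $g$ arose from projective space, then $g$ would have property (D), and by {\bf (a)} so would $[m]:A\to A$.  However, $A$ contains a simple abelian subvariety of dimension at least two.  This subvariety is invariant under $[m]$, and by Lemma~\ref{TranslateLemma} it contains no periodic prime divisor.
\end{proof}

{\em Remarks.}  The answer to Le's question remains negative for rational surfaces.  Let $A$ be the Jacobian of the curve $y^2=x^5-1$, and let $G$ be generated by $x\mapsto\zeta x$, where $\zeta$ is a primitive fifth root of unity.  The surface $A$ is simple, since it has complex multiplication by $\QQ(\zeta)$, a field with no imaginary quadratic subfield.  The generator of $G$ acts on $H^0(A,\Omega^1_A)$ with eigenvalues $\zeta$ and $\zeta^2$.  Thus there are no nonzero invariant one-forms or bicanonical forms on $A$, and $A/G$ is rational by Castelnuovo's criterion.

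On the other hand, the hypothesis on $A$ in Corollary~\ref{LeCor} cannot be dropped.  For an elliptic curve $E$, the morphism $(x,y)\mapsto3(x)+2(y)+(-3x-2y)$ from $E\times E$ to $|6(O)|$ is finite and generically injective.  It exhibits $E\times E$, with its doubling map, as the normalization of an invariant surface of the PCF map $f_{E,6}$ of $\S$~\ref{IfSect}.  The doubling map on the Kummer surface of $E\times E$ therefore does arise from projective space.

\subsection{The rationally connected fibration of a periodic subvariety}

The Albanese variety of a Kummer surface is trivial, so Theorem~\ref{MainTheorem} by itself says nothing about such a surface.  Theorem~\ref{StrongTheorem} also controls the abelian varieties which appear only after passing to a finite cover.

\begin{cor}\label{MRCCor}
Let $Y$ be a periodic subvariety of a PCF morphism $\varphi:\PP^N\to\PP^N$.  Then $Y$ has a maximal rationally connected fibration $Y\dashrightarrow Z$ for which there is a finite surjective morphism $T\to Z$, \'etale in codimension one, from a completely decomposable abelian variety $T$.  If $Y$ is not uniruled, then $Z$ may be taken to be the normalization of $Y$.
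\end{cor}

\begin{proof}
We may assume that $\varphi(Y)=Y$.  Let $X$ be the normalization of $Y$, let $g$ be the polarized endomorphism of $X$ induced by $\varphi$, and take $X\dashrightarrow Z$ and $T\to Z$ as in Proposition~\ref{MZProp} {\bf (b)}.  Only the complete decomposability of $T$ remains to be shown.

The closure $\Gamma_0\subseteq X\times Z$ of the graph of the fibration is invariant under $g\times g_Z$.  By Lemma~\ref{LiftLemma}, it is the image of a periodic subvariety $\Gamma_1$ of $g\times g_T$ under the finite map $X\times T\to X\times Z$.  The variety $\Gamma_1$ is generically finite over $X$.  Its image in $T$ surjects onto $Z$, so that image is all of $T$.  The image of $\Gamma_1$ in $\PP^N\times T$ thus satisfies the hypotheses of Theorem~\ref{StrongTheorem}, and $T$ is completely decomposable.
\end{proof}


\end{document}
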